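# Tracy–Widom and Sine Laws for Gaussian Sample Covariance Matrices with Uniform Correlation Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a $p\times n$ matrix of jointly Gaussian standard entries, with $p/n\to y\in(0,\infty)$. Suppose that the correlations are bounded by $a_n/n$ and are otherwise arbitrary. We prove that if $a_n\to0$, however slowly, then $n^{-1}XX^T$ has the local eigenvalue statistics of a white Wishart matrix: the Tracy–Widom law holds at the soft edges, and the sine law holds at every fixed bulk energy. This is sharp. Under the bound $a/n$, the worst-case distance to the Tracy–Widom law is $e^{-\Theta(1/a)}$, and correlations of order $1/n$ can also destroy the sine law. The same proof confirms a conjecture of Banerjee, Mukherjee and Pal on symmetric matrices.

*Keywords:* Sample covariance matrices, correlated Gaussian, Tracy–Widom law, bulk universality.

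## 1. Introduction

Tests based on the largest eigenvalue of a sample covariance matrix are calibrated by the Tracy–Widom law, which Johnstone [12] derived for independent Gaussian data. The Marchenko–Pastur law [14] locates the spectrum, but such a test depends on its behavior at the scale $n^{-2/3}$. Since the correlation structure of data is rarely known, one would like a guarantee that depends only on the size of the correlations.

Local universality under dependence has so far required structure. It is known for independent columns under various hypotheses [5, 15], and at the edge for separable covariances [17]. It is also known for Hermitian matrices whose correlations decay with the distance between entries or satisfy related summability conditions [1, 2, 7, 8]. In these works the covariance operator of the entries has essentially bounded norm.

For unstructured correlations we know of no result on local statistics. Fleermann and Heiny [11] introduced the model studied here. They proved the Marchenko–Pastur law for correlations of size $n^{-1+o(1)}$ and convergence of the operator norm for correlations $O(n^{-\delta})$ with $\delta>1$. They also showed that the norm can have a random limit at $\delta=1$. The inequalities of [3] give convergence of the norm for correlations $o(n^{-1}\log^{-3}n)$, with errors far larger than $n^{-2/3}$. Banerjee, Mukherjee and Pal [4] proved convergence of the largest eigenvalue for symmetric matrices with $\delta>1$, and conjectured Tracy–Widom fluctuations on the basis of simulations.

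We show that the threshold for universality of the local statistics is $o(1/n)$. Under this condition the covariance operator may be singular, so that no independent Gaussian component can be split off. It may also have eigenvalues of order almost $n$.

We realize the matrix as a Brownian motion and follow its resolvent along characteristics, as in [7, 16]. Hilbert–Schmidt norms of observables were used in local laws in [6], and our last step is a comparison argument in the spirit of [9]. The new ingredient is a single *energy* $\mathcal N$, which measures the correlation tensor and all its contractions with resolvents in a norm weighted by the resolvent itself. It grows at most like $d\mathcal N\lesssim\mathcal N^{3/2}dt$, with an integrable coefficient that contains no factor $\log n$. Hence it stays small if it starts small.

Section 2 states the results. Section 3 controls the energy, and Section 4 deduces universality. Section 5 contains the counterexamples and the symmetric case.

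## 2. Setup and Results

Let $X_n$ be a real $p\times n$ matrix, $p=p(n)$, and let $\lambda_1\le\dots\le\lambda_p$ be the eigenvalues of $V_n=n^{-1}X_nX_n^T$. We use the following assumptions.

- **(A1)** $X_n\sim\mathcal N(0,\Sigma_n)$, and every entry has variance $1$.
- **(A2)** $|\Sigma_n((a,b),(c,d))|\le a_n/n$ whenever $(a,b)\ne(c,d)$.
- **(A3)** $y_n:=p/n\to y\in(0,\infty)$.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Euclidean norm of an array. Put
$$y_\pm=(1\pm\sqrt y)^2,\qquad \gamma_\pm=y^{-1/6}|1\pm\sqrt y|^{4/3},\qquad \varrho_y(x)=\frac{\sqrt{(y_+-x)(x-y_-)}}{2\pi xy}.$$
Let $\mathrm{Airy}_1$ and $\mathrm{Sine}_1$ be the limiting point processes of the GOE at the edge and in the bulk, the latter with unit intensity. The largest point of $\mathrm{Airy}_1$ has the Tracy–Widom law $F_1$.

**Theorem 1.** *Assume (A1)–(A3) with $a_n\to0$, and fix $j\in\mathbb N$.*

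*i) After the map $\lambda\mapsto n^{2/3}(\lambda-(1+\sqrt{y_n})^2)/\gamma_+$, the $j$ largest eigenvalues of $V_n$ converge jointly in distribution to the $j$ largest points of $\mathrm{Airy}_1$. In particular $\|V_n\|\to y_+$ in probability. The last convergence is almost sure if $a_n\log n\to0$.*

*ii) If $y\ne1$, the same distributional limit holds for the $j$ smallest among the $\min(p,n)$ largest eigenvalues, after the map $\lambda\mapsto n^{2/3}((1-\sqrt{y_n})^2-\lambda)/\gamma_-$.*

*iii) For every $x\in(y_-,y_+)$, the point process $\sum_i\delta_{p\varrho_y(x)(\lambda_i-x)}$ converges in distribution to $\mathrm{Sine}_1$.*

The next theorem shows that the rate cannot be improved. For $a\in(0,1]$, consider the Kolmogorov distance between $F_1$ and the law of the rescaled largest eigenvalue. Let $\Delta(a)$ be the upper limit, as $n\to\infty$, of its supremum over all ensembles satisfying (A1) and (A2) with $a_n=a$.

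**Theorem 2.** *Assume (A3).*

*i) There are $c,C>0$, depending only on $y$, such that $ce^{-C/a}\le\Delta(a)\le Ce^{-c/a}$.*

*ii) If $a_n\not\to0$, there is an ensemble satisfying (A1) and (A2) for which $\|V_n\|$ does not converge to $y_+$ in probability.*

*iii) For even $p$ and $n$, there is an ensemble satisfying (A1), with correlations at most $4/\sqrt{pn}$, for which Theorem 1 iii) fails at every $x$.*

We do not determine whether the sine law holds exactly for a small fixed $a$.

The proof does not use the entrywise bound as such. Define the rotation invariant quantity
$$\kappa_n=\frac1n\Big(\|\Sigma_n-I\|_2+\|\mathbb EX_nX_n^T-nI\|_2+\|\mathbb EX_n^TX_n-pI\|_2+|\operatorname{tr}\Sigma_n-pn|\Big).$$
Assumptions (A1) and (A2) give $\kappa_n\le3y_na_n$.

**Theorem 3.** *The distributional limits in Theorem 1 hold for every centered Gaussian ensemble satisfying (A3) and $\kappa_n\to0$.*

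The last result contains the conjecture of [4].

**Theorem 4.** *Let $W_n$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are jointly Gaussian and centered, with variance $1$ and correlations uniformly $o(1/n)$. Then $n^{2/3}(\lambda_{\max}(W_n/\sqrt n)-2)$ converges in distribution to $F_1$.*

## 3. Analysis of the Resolvent Flow

By transposing and passing to subsequences, we may assume $p\le n$. We also assume $\kappa_n\le\kappa$, where $\kappa>0$ is a small constant.

Constants $c,C$ depend only on $y$ and, locally uniformly, on the bulk energy. We write $a\asymp b$ for $cb\le a\le Cb$, and $a\prec b$ if $a\le C_\epsilon n^\epsilon b$ for every $\epsilon>0$. An event is *overwhelming* if its complement has probability $O(n^{-q})$ for every $q$.

### 3.1. Preparations

Let
$$H=\frac1{\sqrt n}\begin{pmatrix}0&X_n\\X_n^T&0\end{pmatrix},$$
with eigenvalues $\xi_1\ge\dots\ge\xi_{p+n}$. The eigenvalues of $V_n$ are $\xi_1^2,\dots,\xi_p^2$. Let $\Pi_1,\Pi_2$ be the projections onto the two blocks, $J=\Pi_1-\Pi_2$, and $i'=3-i$. Write $\mathbb EH_{ab}H_{cd}=T^0_{abcd}+T_{abcd}$, where
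$$T^0_{abcd}=\frac1n\sum_i\big[(\Pi_i)_{ac}(\Pi_{i'})_{bd}+(\Pi_i)_{ad}(\Pi_{i'})_{bc}\big]\tag{1}$$
is the covariance for independent entries. By the definition of $\kappa_n$, the tensor $T$ and all its single and double contractions with $\Pi_1,\Pi_2$ have Euclidean norm $O(\kappa)$.

For $\theta\in\{0,1\}$, let $H_t$, $t\le1$, be a matrix Brownian motion with covariance $(T^0+\theta T)\,dt$. If $H_0=0$ and $\theta=1$, then $H_1$ has the law of $H$. We always write $s=1-t$.

We treat the bulk and the edges together. For a spectral parameter $\zeta$ with $\eta=\operatorname{Im}\zeta$, define:

| | $x_*$ | $\ell$ | $\rho$ | $r$ |
|---|---|---|---|---|
| bulk | $\sqrt x$ | $n^{-1}$ | $1$ | $s+\eta$ |
| edge | $1\pm\sqrt{y_n}$ | $n^{-2/3}$ | $\sqrt\eta$ | $\eta$ |

The lower edge is considered only if $y<1$. Put $\tau=\eta/\rho$ and $k=n^{1/100}$, and let $\eta_*$ solve $n\eta\rho=k$. The symbols $\rho_*,\tau_*$ refer to $\zeta_*=x_*+\mathrm i\eta_*$. For a small constant $\eta_0$, let
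$$\mathcal C=\{\zeta:\ \eta_*\le\eta\le\eta_0,\ |\operatorname{Re}\zeta-x_*|\le\eta\},\qquad \sigma=s+\tau_*,\qquad L=\log(4/\sigma).$$
Then
$$n\rho_*^2\sigma\ge k,\qquad \int_0^1\frac{dt}\sigma\le C\log n,\qquad \int_0^1L^{30}dt\le C.\tag{2}$$

Define $v$ by $\zeta^2=1+y_n+\sqrt{y_n}(v+1/v)$ and $|v|>1$. Set
$$m_1=-\frac{y_n+\sqrt{y_n}/v}{\zeta},\qquad m_2=-\frac{1+\sqrt{y_n}/v}{\zeta},\qquad z_i=\zeta+sm_{i'},\qquad Z=\sum_iz_i\Pi_i.$$
Substitution gives
$$\begin{gathered}m_1(\zeta+m_2)=-y_n,\qquad m_2(\zeta+m_1)=-1,\qquad m_1-m_2=(1-y_n)/\zeta,\\ w:=z_1z_2=t(1+y_n)+\sqrt{y_n}\,(v+t^2/v).\end{gathered}\tag{3}$$
Here $m_1/(y_n\zeta)$ is the Marchenko–Pastur Stieltjes transform at $\zeta^2$. Put $m=(m_1+m_2)/2$ and $\eta_t=\eta+s\operatorname{Im}m$. Primes on $v,w,Z$ and similar quantities refer to a second parameter $\zeta'$.

**Lemma 5.** *Let $\zeta\in\mathcal C$.*

*i) We have $|m_i|\le C$, $\operatorname{Im}m_i=\operatorname{Im}m+O(\eta)\asymp\rho$, and $\operatorname{Im}z_i\asymp\eta_t\asymp\rho(s+\tau)$.*

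*ii) If $\zeta'\in\mathcal C$ and $\eta'\le2\eta$, then $\|Z-Z'\|\asymp|\zeta-\zeta'|\,\eta_t/r$.*

*iii) If $\zeta'\in\mathcal C\cup\overline{\mathcal C}$, then $|w-w'|\asymp\|Z-Z'\|$.*

*Proof.* In the bulk, $v$ stays near a non-real point of the unit circle. At an edge, $\zeta^2-x_*^2=\sqrt{y_n}(v\mp1)^2/v$, so $\operatorname{Im}v\asymp|v\mp1|\asymp\sqrt\eta$. This proves i).

Let $\chi=|1-1/(vv')|$. Since $|vv'|\ge1$, we have $|1-t^2/(vv')|\asymp s+\chi$. Therefore
$$|\zeta-\zeta'|\asymp\chi|v-v'|,\qquad |w-w'|\asymp(s+\chi)|v-v'|.$$
It follows that $\|Z-Z'\|\le C(|\zeta-\zeta'|+s|v-v'|)\le C|w-w'|$. The reverse bound holds because $Z$ is bounded. This proves iii). In the situation of ii), $\chi\asymp1$ in the bulk and $\chi\asymp\tau$ at an edge, which gives the claim. ∎

Define
$$G=(H_t-Z)^{-1},\qquad A=\frac{\operatorname{Im}G}{\rho},\qquad u_i=\frac1n\operatorname{tr}\Pi_iG-m_i,\qquad |u|=\max_i|u_i|,$$
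and put $U=n\rho_*\sigma\sup_{\mathcal C}|u|$. The matrix $G$ is symmetric, and
$$\operatorname{Im}G=G(\operatorname{Im}Z)G^*,\qquad\|G\|\le C/\eta_t.\tag{4}$$
If $|u|\le k^{1/4}/(n\rho_*\sigma)$, then $|u|\le\rho$ by (2), and (4) gives
$$\|G\|_2^2\le Cn\rho/\eta_t\le Cn/\sigma.\tag{5}$$

Write $T[B]_{ad}=\sum_{b,c}T_{abcd}B_{bc}$. Itô's formula and (1) yield
$$\begin{aligned}dG&=-G\,dH\,G+\theta\,G\,T[G]\,G\,dt+\Lambda\,dt,\\ dA&=-(A\,dH\,G+\bar G\,dH\,A)+\theta\big(A\,T[G]\,G+\bar G\,T[A]\,G+\bar G\,T[\bar G]\,A\big)dt+\rho^{-1}\operatorname{Im}\Lambda\,dt,\end{aligned}\tag{6}$$
where
$$\Lambda=\sum_i\Big(u_{i'}\,G\Pi_iG+\frac1nG\Pi_iG\Pi_{i'}G\Big).$$

### 3.2. Weights and contractions

Consider the measure $\omega=\delta_{\zeta_*}+(\eta\log\eta)^{-2}d^2\zeta$ on $\mathcal C$. Its mass is at most $C$. Define the weight
$$K=I+\sum_i\int\Pi_iA\Pi_i\,d\omega,\qquad |B|_K=\|K^{-1/2}BK^{-1/2}\|.$$
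The matrix $K$ is real and commutes with $\Pi_i$.

We call $\Pi_iG\Pi_j$, $\Pi_i\bar G\Pi_j$ and $\Pi_iA\Pi_j$, for $\zeta\in\mathcal C$, the *generators*. We denote them by $B_\alpha$, where $\alpha$ consists of $\zeta$ and one of finitely many types. Integration in $\alpha$ against $\omega$ includes the sum over types.

**Lemma 6.** *For every value of $H_t$ and every $\zeta\in\mathcal C$,*
$$\|K^{-1/2}G\|^2=\|GK^{-1/2}\|^2\le\frac{CL^2}{s+\tau},\qquad |B_\alpha|_K\le CL^3.$$

*Proof.* By (4), $A\asymp(s+\tau)GG^*$ as quadratic forms. If $\eta'\le2\eta$, Lemma 5 ii) gives $\|Z-Z'\|\le C\eta_t$. The identity $G=G'(I+(Z-Z')G)$ then shows that $GG^*\le CG'G'^*$. Note also that $A'\le2\sum_i\Pi_iA'\Pi_i$.

If $\tau\le\sigma$, we take $\zeta'=\zeta_*$ and obtain $A\le CK$. If $\tau>\sigma$, we average over the $\zeta'\in\mathcal C$ with $\eta/2\le\eta'\le2\eta$. This set has measure at least $c/\log^2\eta\ge c/L^2$. In both cases $A\le CL^2K$, which proves the first claim and the bound for $A$.

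Next, $\partial_\zeta G=G(\partial_\zeta Z)G$, so $|\partial_\zeta G|_K\le CL^2\rho/r$ by Lemma 5 ii). Integrate vertically from height $\eta_0$, where $\|G\|\le C$. Since $\int_{\eta_*}^{\eta_0}(\rho/r)\,d\eta\le CL$, we get $|G|_K\le CL^3$. ∎

We call the indices of a tensor its legs. For a tensor $S$ with $l$ legs, let $\|S\|_K=\|(K^{1/2})^{\otimes l}S\|_2$. Let $\pi$ be a set of $q\in\{0,1,2\}$ disjoint pairs of legs of $T$. Denote by $T_\pi[B_1,\dots,B_q]$ the tensor obtained by contracting these pairs with the matrices $B_1,\dots,B_q$. The *energy* is
$$\mathcal N=\sum_\pi\int\big\|T_\pi[B_{\alpha_1},\dots,B_{\alpha_q}]\big\|_K^2\,d\omega(\alpha_1)\cdots d\omega(\alpha_q).$$

If $t=0$ and $H_0=0$, then $|z_i|\ge c$ by (3). Thus every generator is a bounded multiple of some $\Pi_i$, and $K\le CI$. Together with (3), this gives
$$\mathcal N_0\le C\kappa^2,\qquad U_0=0.\tag{7}$$

A *diagram* consists of copies of $T$ whose legs are joined in pairs by edges, each edge carrying a matrix. Its value is the full contraction. An edge is a *loop* if both its ends belong to the same copy. We have
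$$|\text{value}|\le\prod_{\text{copies}}\big\|T_\pi[\text{loops of this copy}]\big\|_K\prod_{\text{other edges}}|B|_K.\tag{8}$$
To see this, write $B=K^{1/2}(K^{-1/2}BK^{-1/2})K^{1/2}$ on each edge that is not a loop. Then merge the copies one at a time. Contracting two tensors along all their common edges is submultiplicative for $\|\cdot\|_2$.

To handle matrices other than generators, define the *cost* of $B$ by
$$[B]=\inf\Big\{\|\varphi\|_{L^2(\omega)}+\|K^{-1/2}B_0K^{-1/2}\|_2\ :\ B=\int\varphi(\alpha)B_\alpha\,d\omega+B_0\Big\}.$$
This is a seminorm. It does not increase under transposition, conjugation, or multiplication by $\Pi_i$. Cauchy–Schwarz and Lemma 6 give
$$\|T_\pi[B_1,\dots,B_q]\|_K\le C\sqrt{\mathcal N}\prod_j[B_j],\qquad |B|_K\le CL^3[B].\tag{9}$$
For the first bound, a term $B_0$ is estimated using the summand of $\mathcal N$ in which the corresponding pair of legs is left uncontracted.

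**Lemma 7.** *For every value of $H_t$, all $\alpha$, and all $\zeta,\zeta'\in\mathcal C\cup\overline{\mathcal C}$,*
$$[B_\alpha]\prec1,\qquad [G\Pi_iG']\prec1/\sigma.$$

The proof is given in Subsection 3.5.

### 3.3. Evolution of the traces

In this and the next subsection, the flow may start at any deterministic time $t_0$ from any deterministic matrix.

**Lemma 8.** *Let $\zeta\in\mathcal C$ and $\beta\in\{0,1/10\}$. Suppose that $|u|\le Ck^\beta/(n\rho_*\sigma)$ at time $t_0$. With overwhelming probability,*
$$|u|\le\tfrac12k^{\beta+1/10}/(n\rho_*\sigma)$$
*up to the first time at which $\theta\mathcal N$ exceeds $2$.*

*Proof.* We also stop when $|u|$ reaches $k^{1/4}/(n\rho_*\sigma)$, so that (5) holds. With $P_i=G\Pi_iG$, equation (6) gives
$$du_i=-\frac1n\operatorname{tr}(P_i\,dH)+\Big[\sum_j\frac{u_{j'}}n\operatorname{tr}(\Pi_jP_i)+\frac1{n^2}\sum_j\operatorname{tr}(P_i\Pi_jG\Pi_{j'})+\frac\theta n\operatorname{tr}(P_iT[G])\Big]dt.$$
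By (4) and (5), the second drift term is $O(1/(n\rho_*\sigma^2))$. By (9) and Lemma 7, the third is $\prec1/(n\sigma)$. The martingale has quadratic variation at rate at most
$$\frac C{n^3}\|P_i\|_2^2+\frac\theta{n^2}\big|T_{\{12,34\}}[P_i,\bar P_i]\big|\prec\frac1{n^2\rho_*^2\sigma^3}.$$
Fix $\epsilon>0$, and apply the exponential martingale inequality at dyadic values of $\sigma$. With overwhelming probability, the initial value and the integrals of these three terms sum to at most $n^\epsilon k^\beta/(n\rho_*\sigma)$ at all times.

For the first drift term, symmetry of $G$ gives $|\operatorname{tr}\Pi_jP_i|\le\|\Pi_iG\Pi_j\|_2^2$. By (4),
$$\sum_j(\operatorname{Im}z_j)\,n^{-1}\|\Pi_iG\Pi_j\|_2^2=\operatorname{Im}(m_i+u_i).$$
Since $\operatorname{Im}z_j=\eta_t+O(s\eta)$, this drift term is bounded by $\Gamma_t|u|$, where
$$\Gamma_t=\frac{\operatorname{Im}m}{\eta_t}+C+\frac{C|u|}{\eta_t}\le\frac C\sigma.$$
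We have $d\eta_t/dt=-\operatorname{Im}m$ and $\int|u|\eta_t^{-1}dt\le Ck^{-3/4}$. Hence
$$\exp\int_{t'}^t\Gamma\le C\frac{\eta_{t'}}{\eta_t}\le C\frac{\sigma_{t'}}{\sigma_t}.$$
Gronwall's inequality gives $|u|\le Cn^\epsilon k^\beta\log n/(n\rho_*\sigma)$. For small $\epsilon$ this is the claim, and the additional stopping does not occur. ∎

Since $u$ is Lipschitz in $\zeta$ with constant $n^C$, a net argument gives the same conclusion for all $\zeta$ simultaneously, without the factor $1/2$.

### 3.4. Evolution of the energy

**Lemma 9.** *As long as $U\le k^{1/4}$, we have $d\mathcal N=\mathfrak b\,dt+d\mathcal M$, where $\mathcal M$ is a local martingale and*
$$|\mathfrak b|\le R\,\mathcal N,\qquad \frac{d\langle\mathcal M\rangle}{dt}\le R\,\mathcal N^2,\qquad R=C\theta L^{30}\sqrt{\mathcal N}+\frac{k^{-1/3}}\sigma.$$

*Proof.* Expanding $K$, we write $\mathcal N$ as an integral, against a finite measure, of diagrams with two copies of $T$ and four edges. Each loop of the first copy shares its variable $\alpha$ with one loop of the second copy. Each other edge carries the identity, or a generator with a variable of its own. We apply Itô's formula to these diagrams and sort the resulting terms.

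**Case 1: Terms containing $\theta T$.** By (6), such a drift term arises in one of two ways.

- One edge is replaced by $B_1T[B_2]B_3$. This adds a third copy of $T$, with one loop that carries the same $\zeta$ as the replaced edge.
- Two edges are replaced by $B_1\,dH\,B_2$ and $B_3\,dH\,B_4$, and the two differentials are contracted. This adds a third copy without loops.

Here each $B_j$ is a finite sum of generators. A replaced edge turns into edges that lead to the third copy, so the first two copies acquire no new loops.

Apply (8). There are at most six edges that are not loops, and each contributes $CL^3$ by Lemma 6. The loops of any one copy have distinct variables. Moreover, one of the first two copies shares no loop variable with the third: if a loop was replaced, this is the copy that lost it. Cauchy–Schwarz therefore bounds the integral of the three tensor norms by $C\mathcal N^{3/2}$. The contribution to $\mathfrak b$ is at most $C\theta L^{18}\mathcal N^{3/2}$.

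For the quadratic variation, we take two diagrams with independent variables, replace one edge in each, and join them by a fifth copy of $T$ without loops. There are at most ten edges that are not loops. Applying Cauchy–Schwarz within each diagram gives $C\theta L^{30}\mathcal N^{5/2}$.

**Case 2: Contraction of two edges by $T^0$.** We now use $A=(G-\bar G)/(2\mathrm i\rho)$. Thus the noise of a generator is a combination of blocks of $G\,dH\,G$ and its conjugate, with coefficients at most $1/\rho_*$.

By (1), contracting two such edges with $T^0$ gives a factor $1/n$ and reconnects their four ends. The two new edges carry blocks of matrices $G\Pi_iG'$, and they may be loops. By (8), (9) and Lemma 7, the contributions to $\mathfrak b/\mathcal N$ and to $\mathcal N^{-2}d\langle\mathcal M\rangle/dt$ are
$$\prec\frac1{n\rho_*^2\sigma^2}\le\frac1{k\sigma}.$$

**Case 3: Terms containing $\Lambda$.** One edge is replaced by a block of $\Lambda$, $\bar\Lambda$ or $\rho^{-1}\operatorname{Im}\Lambda$. By Lemma 6 and (5),
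$$[G\Pi_iG\Pi_{i'}G]\le\|K^{-1/2}G\|^2\|G\|_2\prec\sqrt n\,\sigma^{-3/2}.$$
Lemma 7 and (2) now give
$$\frac{[\Lambda]}{\rho_*}\prec\frac{k^{1/4}}{n\rho_*^2\sigma^2}+\frac1{\sqrt n\,\rho_*\sigma^{3/2}}\le\frac2{\sqrt k\,\sigma}.$$
By (8) and (9), the contribution to $\mathfrak b$ is $\prec\mathcal N/(\sqrt k\,\sigma)$. ∎

Lemma 7, with its loss of $n^\epsilon$, was not used in Case 1. This is why $a_n$ may tend to zero arbitrarily slowly.

**Proposition 10.** *Let $0<N_0\le1$ and $\beta\in\{0,1/10\}$. Suppose that $\mathcal N\le N_0$ and $U\le k^\beta$ at time $t_0$. Then*
$$\mathcal N\le2N_0,\qquad U\le k^{\beta+1/10}\qquad\text{on }[t_0,1],$$
*outside an event of probability $C\theta e^{-c/\sqrt{N_0}}+O(n^{-q})$, for every $q$.*

*Proof.* Stop when $\mathcal N=2N_0$ or $U=k^{1/4}$. Lemma 8 gives the bound on $U$ up to this time, with overwhelming probability.

By (2), $\int R\,dt\le C\vartheta$, where $\vartheta=\theta\sqrt{N_0}+k^{-1/4}$. We may assume that $\vartheta$ is small, since otherwise the claim is trivial. By Lemma 9, the total drift is then at most $N_0/2$, and $\langle\mathcal M\rangle\le C\vartheta N_0^2$. For $\mathcal N$ to reach $2N_0$, the martingale must reach $N_0/2$. This has probability at most $e^{-c/\vartheta}$. ∎

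### 3.5. Proof of Lemma 7

We first record an interpolation formula.

**Lemma 11.** *Fix $\epsilon>0$, put $h=n^{-\epsilon}r$, and let $\operatorname{dist}(\zeta,\mathcal C)\le h$. There is a disc $\mathcal D\subset\mathcal C$ of radius $\asymp h$, within distance $Ch$ of $\zeta$, and there are functions $g_0,g_1$ bounded by $C_\epsilon$, with $g_0$ real, such that the following holds. If $\Psi$ is holomorphic and bounded by $n^2$ on the disc of radius $cr$ about $\zeta$, then*
$$\Psi(\zeta)=\frac1{|\mathcal D|}\int_{\mathcal D}g_0\Psi+O(n^{-10}),\qquad h\,\partial_\zeta\Psi(\zeta)=\frac1{|\mathcal D|}\int_{\mathcal D}g_1\operatorname{Im}\Psi+O(n^{-10}).$$

*Proof.* The disc exists because $\mathcal C$ is convex and bounded, with inradius $\asymp1$. Consider polynomials of degree at most $d$ in two real variables. By scaling and finite dimensionality, their values at $\zeta$, and $h$ times their first derivatives there, are averages over $\mathcal D$ against kernels bounded by $C_d$.

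Apply this to the Taylor polynomial of $\Psi$, using $\partial_\zeta\Psi=2\mathrm i\,\partial_\zeta\operatorname{Im}\Psi$. The remainder is $O(n^{2-\epsilon d})$, so it suffices to take $d$ large. ∎

Lemma 11 applies to the entries of $G$. At an edge, the disc of radius $cr$ lies in the upper half plane. In the bulk, the $m_i$ continue analytically across the real axis near $x_*$, and $Z$ varies on this disc by at most half of $\min_i\operatorname{Im}z_i$. In both cases $\|G\|\le Cn$ on the disc.

On $\mathcal D$, the density of $\omega$ is at least $c(r\log n)^{-2}$, and $\rho$ is constant up to a bounded factor. An average over $\mathcal D$ of generators against a bounded kernel therefore has cost at most $C_\epsilon n^\epsilon\log n$. Since $K\ge I$, the remainders are negligible. As $\epsilon$ is arbitrary,
$$[G]\prec1,\qquad [A]\prec1,\qquad[\partial_\zeta G]\prec\rho/r.$$
This proves the first claim of Lemma 7.

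Next we show that
$$[G-G']\prec\|Z-Z'\|/\sigma.\tag{10}$$
First let $\zeta,\zeta'\in\mathcal C$ with $\eta'\le\eta$, and integrate $\partial_\zeta G$ along the segment between them. In the bulk this gives $[G-G']\prec|\zeta-\zeta'|/\sigma$. At an edge it gives $[G-G']\prec|\zeta-\zeta'|/\sqrt\eta$. In both cases Lemma 5 ii) yields (10).

For parameters in opposite half planes, write $G-\bar G'=G-G'+2\mathrm i\rho'A'$. Then (10) follows from $\|Z-Z'\|\le\|Z-\bar Z'\|$ and $\rho'\sigma\le C\|Z-\bar Z'\|$. The remaining case follows by conjugation.

Finally, the resolvent identity and $HJ=-JH$ give
$$G(Z-Z')G'=G-G',\qquad G(Z+Z')JG'=-(GJ+JG').$$
Solving these two equations for $G\Pi_1G'$ and $G\Pi_2G'$, we find
$$2(w-w')\,G\Pi_iG'=(z_{i'}+z'_{i'})(G-G')+(-1)^i(z_{i'}-z'_{i'})(GJ+JG').\tag{11}$$
By (10), the right side has cost $\prec\|Z-Z'\|/\sigma$. Lemma 5 iii) proves the second claim for $\zeta\ne\zeta'$, and the case $\zeta=\zeta'$ follows by continuity. ∎

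## 4. Proof of Theorems 1 and 3: Analysis of Local Statistics

### 4.1. Comparison

Fix a smooth $f\ge0$ whose derivative has compact support. Put
$$\phi(\xi)=f\Big(\frac{\xi-x_*}\ell\Big),\qquad F(H)=\exp\Big(-\sum_{i\le p}\phi(\xi_i)\Big)\in[0,1].$$
For large $n$, $\phi$ is constant on $(-\infty,0]$. The sum in the exponent then equals $\operatorname{tr}\phi(H)$ minus a constant. In particular, $F$ is smooth, and its first two derivatives are bounded by $n^C$.

**Lemma 12.** *If $\mathcal N\le2$ and $U\le k^{1/4}$ at $t=1$, then $|\langle T,\nabla^2F(H_1)\rangle|\prec k^4/(n\ell)$.*

*Proof.* Let $G=(H_1-\zeta_*)^{-1}$, and let $\psi_a$ be orthonormal eigenvectors of $H_1$. Put $\mathcal I=\{a:|\xi_a-x_*|\le\eta_*\}$. The bound on $U$ gives $\eta_*\operatorname{Im}\operatorname{tr}G\le Ck$, and hence $|\mathcal I|\le Ck$.

At $t=1$, $K$ is a function of $H_1$, since $2\sum_i\Pi_iA\Pi_i=A+JAJ$. Also $K\ge A(\zeta_*)/2$. Therefore
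$$\|K^{-1/2}\psi_a\|^2\le C\eta_*\rho_*=Ck/n\qquad(a\in\mathcal I).\tag{12}$$
By second order perturbation theory,
$$\frac{\langle T,\nabla^2F\rangle}{F}=\sum_{a,b}\phi'(\xi_a)\phi'(\xi_b)\,T(\psi_a,\psi_a,\psi_b,\psi_b)-\sum_{a,b}\frac{\phi'(\xi_a)-\phi'(\xi_b)}{\xi_a-\xi_b}\,T(\psi_a,\psi_b,\psi_a,\psi_b).$$
The derivative $\phi'$ is supported within $\eta_*/2$ of $x_*$. By (12), the terms with $a,b\in\mathcal I$ contribute $O(k^2\ell^{-2}(k/n)^2)$, which is within the claimed bound because $n\ell\ge1$.

The remaining terms sum to
$$2\sum_{a\in\mathcal I}\phi'(\xi_a)\,\psi_a^TT[Q_a]\psi_a,\qquad Q_a=\sum_{b\notin\mathcal I}\frac{\psi_b\psi_b^T}{\xi_b-\xi_a}.$$
If $\phi'(\xi_a)\ne0$, then $Q_a-G$ is a function of $H_1$ whose modulus is at most $C\eta_*|G|^2$. By Lemmas 6 and 7,
$$[Q_a]\le[G]+C\eta_*|G|_K\|G\|_2\prec\sqrt k.$$
By (9) and (12), these terms contribute $\prec k\cdot\ell^{-1}\cdot(k/n)\cdot\sqrt k$. ∎

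For $t\in[0,1]$, let $H^{(t)}$ be the centered Gaussian matrix with covariance $T^0+tT$. Thus $H^{(1)}$ is our matrix, and $H^{(0)}$ corresponds to independent data.

**Proposition 13.** *For $t_0\in[0,1]$,*
$$\big|\mathbb EF(H^{(1)})-\mathbb EF(H^{(t_0)})\big|\le Ce^{-c/\kappa}+(1-t_0)\frac{k^5}{n\ell}+o(1),$$
*where $c$ and $C$ do not depend on $f$.*

*Proof.* Run the flow from $H_0=0$ with $\theta=1$. Let $N_0=C\kappa^2\le1/2$ be the bound in (7). Let $t^*$ be the first time at which $\mathcal N>2N_0$ or $U>k^{1/10}$, and put $t^*=1$ if there is none. Proposition 10 gives $\mathbb P(t^*<1)\le Ce^{-c/\kappa}+o(1)$.

Define $\Phi_t(H)=\mathbb EF(H+\sqrt{1-t}\,H^{(0)})$. This function solves the backward heat equation for $T^0$. Hence $\Phi_t(H_t)$ has drift $\frac12\langle T,\nabla^2\Phi_t(H_t)\rangle$.

This drift is the expectation of $\frac12\langle T,\nabla^2F\rangle$ at the end of the flow that starts from $(t,H_t)$ with $\theta=0$. If $t<t^*$, Proposition 10 shows that Lemma 12 applies there with overwhelming probability. The drift is therefore at most $k^5/(n\ell)$ in absolute value.

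Integrate from $t_0\wedge t^*$ to $t^*$. The expectations at these two times differ from $\mathbb EF(H^{(t_0)})$ and $\mathbb EF(H^{(1)})$, respectively, by at most $\mathbb P(t^*<1)$. ∎

### 4.2. The edges

At an edge, $k^5/(n\ell)\to0$, so we may take $t_0=0$. This gives
$$\limsup_n\big|\mathbb EF(H^{(1)})-\mathbb EF(H^{(0)})\big|\le Ce^{-c/\kappa}.\tag{13}$$

For independent Gaussian data, the eigenvalues rescaled as in Theorem 1 i) and ii) converge to $\mathrm{Airy}_1$. More precisely, their linear statistics converge in distribution for every bounded continuous function that vanishes near $-\infty$. The same holds at the edge of the GOE. See [10, Section I.2].

Take $f$ to be a positive combination of smooth step functions that vanish on the side of the bulk. If $\kappa_n\to0$, we may let $\kappa\downarrow0$ in (13). The smoothed numbers of eigenvalues beyond finitely many levels then have the same joint limit as for independent data. Narrowing the steps gives the joint law of the $j$ extreme eigenvalues. This proves the edge statements of Theorem 3, and hence those of Theorem 1.

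For the almost sure statement, note that $\|\Sigma_n\|\le1+pa_n$. By Gaussian concentration, $\|X_n\|/\sqrt n$ deviates from its median by more than $\epsilon$ with probability at most $2\exp(-\epsilon^2n/(2+2pa_n))$. This is summable if $a_n\log n\to0$.

### 4.3. The bulk

We use the following theorem of Landon, Sosoe and Yau [13, Theorem 2.2]. For a symmetric $p\times p$ matrix $M$, let $m_M(z)=p^{-1}\operatorname{tr}(M-z)^{-1}$.

**Theorem 14.** *Let $M$ be deterministic with $\|M\|\le p^C$. Suppose that $c\le\operatorname{Im}m_M(z)\le C$ whenever $|\operatorname{Re}z-x_*|\le g'$ and $g\le\operatorname{Im}z\le10$. Suppose also that, for some $\delta>0$,*
$$g\ge p^{\delta-1},\qquad g'\le p^{-\delta},\qquad gp^\delta\le t\le p^{-\delta}g'^2.$$
*Let $W$ be a GOE matrix with off-diagonal variance $1/p$. Let $\varrho$ be the density of the law whose Stieltjes transform solves $\hat m(z)=m_M(z+t\hat m(z))$. Then all correlation functions of the points $p\varrho(x_*)(\lambda_i(M+\sqrt t\,W)-x_*)$ converge vaguely to those of $\mathrm{Sine}_1$.*

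Since $\mathrm{Sine}_1$ is determined by its correlation functions, the point processes converge too. A reduction of rectangular noise to GOE noise appears in [18]. We give a direct one that works at fixed energy.

**Step 1: Adding independent noise.** Put $t_0=1-n^{-1/10}$, $\varsigma=n^{-9/10}$ and $t_1=t_0/(1-\varsigma)$. Since $(1-t_0)k^5\to0$, Proposition 13 allows us to replace $H^{(1)}$ by
$$H^{(t_0)}\overset d=\sqrt{1-\varsigma}\,H^{(t_1)}+\sqrt\varsigma\,H^{(0)},$$
with independent summands. Let $D=\operatorname{diag}(d_1,\dots,d_p)$ contain the $p$ largest eigenvalues of the first summand. With probability tending to one, $\|D\|\le n$.

**Step 2: A local law for $D$.** Realize $H^{(t_1)}$ by the flow with $\theta=1$ up to time $t_1$ and $\theta=0$ afterwards. Outside probability $Ce^{-c/\kappa}+o(1)$, we have $U\le k^{1/10}$ at time $t_1$.

At that time $r\ge cn^{-1/10}$. Lemma 11, with $\epsilon=1/10$ and $\Psi=u_i$, extends the bound $|u|\le Ck^{1/10}/(n\sigma)$ to all $\zeta$ with $|\operatorname{Re}\zeta-x_*|\le n^{-1/3}$ and $\eta_*\le\eta\le\eta_0$. Now apply Lemma 8 with $\theta=0$ and reference point $\operatorname{Re}\zeta$, followed by a net argument. We obtain $|u|\le k^{-4/5}$ on this strip at time $1$.

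At time $1$, $2\operatorname{tr}\Pi_1G=\sum_{i\le p}[(\xi_i-\zeta)^{-1}-(\xi_i+\zeta)^{-1}]$. It follows that
$$\operatorname{Im}m_D(z)=2\pi x_*\varrho_y(x)+O(\operatorname{Im}z)+o(1)\tag{14}$$
for $|\operatorname{Re}z-x_*|\le n^{-1/3}/2$ and $2\eta_*\le\operatorname{Im}z\le\eta_0/2$. From now on we condition on such a $D$.

**Step 3: Extracting a GOE matrix.** By orthogonal invariance, we may take the normalized data matrix to be $(D,0)+\sqrt\varsigma\,(Y_1,Y_2)$. Here $Y_1$ is $p\times p$, and all entries of $Y_1,Y_2$ are independent with variance $1/n$. In the basis consisting of the vectors $(e_i,\pm e_i)/\sqrt2$ for $i\le p$ and $(0,e_j)$ for $j>p$, the symmetrized matrix is
$$\begin{pmatrix}D+\sqrt\varsigma\,S&\sqrt\varsigma\,B^T\\\sqrt\varsigma\,B&-\tilde D+\sqrt\varsigma\,\tilde S\end{pmatrix},\qquad S=\frac{Y_1+Y_1^T}2,\qquad B=\begin{pmatrix}(Y_1-Y_1^T)/2\\Y_2^T/\sqrt2\end{pmatrix}.$$
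Here $\tilde D=D\oplus0\ge0$, and $\|B\|+\|\tilde S\|\le C$ with probability tending to one. The matrix $S$ is $\sqrt{y_n/2}$ times a GOE matrix, and it is independent of $B$.

Let $|\lambda-x_*|\le k/n$. The lower diagonal block minus $\lambda$ is negative definite. By the inertia formula for Schur complements, the full matrix has as many eigenvalues above $\lambda$ as
$$D+\sqrt\varsigma\,S+\varsigma B^T(\lambda+\tilde D-\sqrt\varsigma\,\tilde S)^{-1}B.$$
This matrix is within $O(\varsigma^{3/2})=o(1/n)$ in norm of $M+\sqrt\varsigma\,S$, where
$$M=D+\varsigma Q,\qquad Q=B^T(x_*+\tilde D)^{-1}B.$$
It therefore suffices to prove the sine law for $M+\sqrt\varsigma\,S$, in which the two terms are independent.

**Step 4: Regularity of $M$.** Let $P$ project onto the coordinates with $|d_i-x_*|\le n^{-1/3}$. By (14), its rank is $O(n^{2/3})$.

For a unit vector $e$, the Gaussian vector $Be$ has covariance $(2n)^{-1}(I-ee^T\oplus0)$. Hence $e^TQe$ has mean $q_0+O(1/n)$, where $q_0=(2n)^{-1}\operatorname{tr}(x_*+\tilde D)^{-1}$. It deviates from its mean by more than $\epsilon\le1$ with probability at most $2e^{-cn\epsilon^2}$. A net of the unit sphere in the range of $P$ gives $\|P(Q-q_0)P\|\le Cn^{-1/6}$ with probability tending to one. Since $\|Q\|\le C$, we obtain
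$$\pm(Q-q_0)\le Cn^{-1/6}I+Cn^{1/6}(I-P).$$
Note that $\varsigma n^{-1/6}=o(1/n)$ and $\varsigma n^{1/6}=o(n^{-1/3})$. By monotonicity of eigenvalues, the $i$-th eigenvalue of $M$ equals $d_i+\varsigma q_0+o(1/n)$ when $|d_i-x_*|\le n^{-1/3}/2$. For every $i$ it equals $d_i+O(\varsigma)$.

Put $g=2\eta_*$ and $g'=n^{-2/5}$. Comparing term by term, we get
$$\operatorname{Im}m_M(z)=(1+o(1))\operatorname{Im}m_D(z-\varsigma q_0)\qquad\text{for }|\operatorname{Re}z-x_*|\le g',\ \operatorname{Im}z\ge g.$$
Thus (14) holds for $M$ when $|\operatorname{Re}z-x_*|\le g'$. The bounds $c\le\operatorname{Im}m_M\le C$ extend up to $\operatorname{Im}z=10$, because $\eta\operatorname{Im}m_M$ increases with $\eta$. Theorem 14 now applies with $t=\varsigma y_n/2$.

**Step 5: The density.** Let $z_0=x_*+t\hat m(x_*+\mathrm i0)$. The imaginary part of the equation for $\hat m$ gives
$$\frac tp\sum_i|\lambda_i(M)-z_0|^{-2}\le1.$$
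By Cauchy–Schwarz, $|z_0-x_*|\le\sqrt t=o(g')$. By Step 4, the left side above is at least $ct/\max(\operatorname{Im}z_0,g)$, so $\operatorname{Im}z_0\ge ct>g$. Consequently
$$\varrho(x_*)=\pi^{-1}\operatorname{Im}m_M(z_0)\to2x_*\varrho_y(x).$$

The map $\xi\mapsto\xi^2$ turns this normalization into that of Theorem 1 iii). For smooth nonnegative test functions of compact support, the Laplace functional of our point process is thus within $Ce^{-c/\kappa}+o(1)$ of that of $\mathrm{Sine}_1$. Letting $\kappa\downarrow0$ completes the proof of Theorems 3 and 1. ∎

## 5. Proof of Theorems 2 and 4: Sharpness and Symmetric Matrices

### 5.1. Proof of Theorem 2

For the upper bound in i), we may assume that $a$ is small, and we use (13) with $\kappa=Ca$. Let $f$ increase from $0$ at a point $b$ to a value $q$ at $b+\epsilon$, and be constant elsewhere. With $\tilde\xi=(\xi_1-x_*)/\ell$, we have
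$$\mathbf 1\{\tilde\xi\le b\}\le F\le\mathbf 1\{\tilde\xi\le b+\epsilon\}+e^{-q}.$$
Let $n\to\infty$, and then $q\to\infty$ and $\epsilon\to0$. The resulting bound on distribution functions is uniform in $b$, because $F_1$ is continuous.

For the lower bound we use the equicovariant ensemble of [11], in which all correlations equal $a/n$. The variable $\mathbf 1^TX_n\mathbf 1/(n\sqrt p)$ is at most $\|V_n\|^{1/2}$. It is centered normal, with variance tending to $ay$. Hence
$$\liminf_n\mathbb P(\|V_n\|>y_++1)\ge ce^{-C/a}.$$
This completes i). Statement ii) follows by using this ensemble along a subsequence on which $a_n\ge a>0$.

For iii), let $O$ be the orthogonal Hartley matrix of order $p/2$, whose entries are at most $2/\sqrt p$ in absolute value. Put
$$P=\begin{pmatrix}0&O\\-O^T&0\end{pmatrix},$$
and define $Q$ in the same way in dimension $n$. For $Y$ with independent standard Gaussian entries, let $X_n=(Y+PYQ^T)/\sqrt2$.

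The matrix $P\otimes Q$ is symmetric and orthogonal, so $\Sigma_n=I+P\otimes Q$. The variances are therefore $1$, and the correlations are at most $4/\sqrt{pn}$. Since $PX_n=X_nQ$, the matrix $V_n$ commutes with $P$. As $P^2=-I$, every eigenvalue of $V_n$ has even multiplicity. This excludes convergence to the simple point process $\mathrm{Sine}_1$. ∎

### 5.2. Proof of Theorem 4

Let $a_n/n$ bound the correlations, where $a_n\to0$. Let $g$ be an independent standard normal variable. It suffices to treat
$$H=\sqrt{1+1/n}\;\frac{W_n}{\sqrt n}+\frac gnI,$$
since this affine change moves eigenvalues near $2$ by $O_{\mathbb P}(1/n)$.

We use a single block, with $\Pi_1=I$ and $1'=1$. Then (1) is the covariance of the GOE. The covariance of $W_n/\sqrt n$ is $T^0+\tilde T$, where $\tilde T_{aaaa}=-1/n$ and all other entries of $\tilde T$ are at most $a_n/n^2$ in absolute value. The tensor $\tilde T$ and its single traces have Euclidean norm $O(a_n+n^{-1/2})$. Its double traces are
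$$\sum_{a,c}\tilde T_{aacc}=-1+O(a_n),\qquad\sum_{a,b}\tilde T_{abab}=-1.$$
For $H$ we have $T=(1+1/n)\tilde T+T^0/n+n^{-2}\delta_{ab}\delta_{cd}$. The two added terms cancel the values $-1$. Hence $T$ and all its traces have norm $O(a_n+n^{-1/2})$, which is the hypothesis used in (7).

Take $x_*=2$, $\zeta=v+1/v$, $m=-1/v$, and $Z=\zeta+sm=v+t/v$. The identity $m(\zeta+m)=-1$ gives $U_0=0$. Lemma 5 i) and ii) follow as before from $Z-Z'=(v-v')(1-t/(vv'))$.

In Section 3, the two blocks otherwise mattered only in Lemma 5 iii) and (11). These are replaced by the identity $(Z-Z')GG'=G-G'$, which together with (10) proves Lemma 7. In Subsection 4.1, we take $F=e^{-\operatorname{tr}\phi(H)}$, and $K=I+\int A\,d\omega$ is directly a function of $H_t$.

All the other steps are unchanged. We obtain (13) with $H^{(0)}$ a GOE matrix, and the argument of Subsection 4.2 finishes the proof. ∎
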